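\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\gambles}{\mathcal{L}}
\newcommand{\cone}{\mathcal{K}}
\newcommand{\lpr}{{\underline{P}}}
\newcommand{\alpr}{{\underline{Q}}}
\newcommand{\SetR}{\mathbb{R}}
\newcommand{\SetZ}{\mathbb{Z}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Nearly $2$-monotone exact functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For an exact functional on a linear lattice that contains the constants, $2$-monotonicity, comonotone additivity and representability by a Choquet integral are known to be equivalent. We prove a sharp quantitative form of this theorem, on a larger class of domains. If either of the first two properties holds up to an error $t$, then the Choquet representation holds up to $t\log_2(2/t)$, whatever the underlying space, and this is optimal up to $5t$. We also find the optimal order of each of the six implications between the three properties, and the optimal representation error, up to $O(t)$, for nearly $2$-monotone functionals that are not super-additive.
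\end{abstract}
\maketitle

\section{Introduction}

The exact functionals of Maa\ss\ \cite{maass} are the non-negative multiples of Walley's coherent lower previsions \cite{walley}. Their values on events do not determine them in general, so it is useful to know when they can be recovered by Choquet integration \cite{choquet}. De Cooman, Troffaes and Miranda \cite[Thm.~18]{ctm} proved that an exact functional on a linear lattice of gambles containing the constants is $2$-monotone if and only if it is comonotone additive, and that it is then the Choquet integral with respect to its inner extension.

The link between comonotone additivity and Choquet integrals is classical (Schmeidler \cite{schmeidler}, Denneberg \cite{denneberg}). The link with $2$-monotonicity has been developed in several directions. Marinacci and Montrucchio \cite{mm} derive concavity from supermodularity. Chateauneuf and Cornet \cite{cc} show that a continuous, positively homogeneous, constant additive and supermodular functional on a space of bounded measurable functions is a Choquet integral, so that super-additivity need not be assumed there. Cerreia-Vioglio \textit{et al.} treat Riesz spaces with a unit \cite{riesz}, and derive Choquet representations from put--call parity \cite{parity}. Wang and Yu \cite{wangyu} examine law-invariant functionals that are not homogeneous. All these results require the defining inequalities to hold without error.

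Here, we replace the equivalence by inequalities. To a coherent lower prevision we attach three numbers $\delta$, $\eta$ and $\rho$. They are the largest violations, on gambles with values in $[0,1]$, of $2$-monotonicity, of comonotone additivity and of the Choquet representation. The theorem of \cite{ctm} says that they vanish together. We show that, for $0\le t\le1$,
\begin{equation}\label{eq:intro}
 \min\{\delta,\eta\}\le t\implies\rho\le t\log_2\frac2t,
 \qquad\text{and that}\qquad \eta\le\rho,\quad\delta\le4\rho .
\end{equation}
No bound depends on the underlying space, and the domain need not be a linear space. The first bound is optimal up to $5t$. One might expect the logarithm to disappear when $\delta$ and $\eta$ are compared directly, without passing through $\rho$. We prove that it is needed in both directions, and this takes most of the work.

Our closest quantitative predecessors are in the theory of approximately convex functions (Hyers and Ulam \cite{hu}, Cholewa \cite{cholewa}, Dilworth \textit{et al.} \cite{dhr}) and of approximately submodular set functions (Chierichetti \textit{et al.} \cite{cdk}), where the bounds grow with the dimension. From the former we borrow repeated halving, and the use of entropy as an almost additive function, which goes back to Ribe \cite{ribe}. From the latter we borrow an example.

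Section~\ref{sec:prelim} contains the definitions and a lemma on inner extensions. In Section~\ref{sec:representation} we prove \eqref{eq:intro}, along with a version that does without super-additivity. Sections~\ref{sec:sharp} and~\ref{sec:versus} deal with optimality. In Section~\ref{sec:far} we show that the approximating Choquet integral cannot be required to be $2$-monotone. Section~\ref{sec:conclusions} lists what remains open.

\section{Lower previsions on lattice cones}\label{sec:prelim}

\subsection{Notation and definitions}
A \emph{gamble} is a bounded real function on a non-empty set $\Omega$, and $\gambles$ is the set of all gambles. We identify an event $A\subseteq\Omega$ with its indicator $I_A$. Gambles $f$ and $g$ are \emph{comonotone} if $(f(\omega)-f(\omega'))(g(\omega)-g(\omega'))\ge0$ for all $\omega$ and $\omega'$. From now on $\log$ has base $2$, and $t\log(c/t)$ is $0$ for $t=0$.

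A \emph{lattice cone} is a set $\cone\subseteq\gambles$ that contains all constants and is closed under $\wedge$, $\vee$, addition and multiplication by non-negative numbers. Every linear lattice containing the constants is one. So are the upper semi-continuous gambles on a topological space, and the increasing (meaning non-decreasing) gambles on a partially ordered set. We put $\cone_1:=\{f\in\cone\colon0\le f\le1\}$.

We call $\lpr\colon\cone\to\SetR$ a \emph{semi-coherent} lower prevision if it is monotone, positively homogeneous, and satisfies $\lpr(f+c)=\lpr(f)+c$ for all real $c$. It is \emph{coherent} if it has a super-additive semi-coherent extension to $\gambles$. A non-zero exact functional on $\cone$ becomes a coherent lower prevision on division by its value at $1$ \cite[Thm.~2]{ctm}, so we state all results in this normalisation. A monotone functional is \emph{$2$-monotone} if $\lpr(f\vee g)+\lpr(f\wedge g)\ge\lpr(f)+\lpr(g)$ throughout its domain.

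The \emph{inner extension} of a functional $\Lambda$ on $\cone$ is given by
\[
 \Lambda_*(f):=\sup\{\Lambda(g)\colon g\in\cone,\ g\le f\},\qquad f\in\gambles .
\]
For semi-coherent $\lpr$, the Choquet integral with respect to $\lpr_*$ is
\[
 C_\lpr(f):=\inf f+\int_{\inf f}^{\sup f}\lpr_*(\{f\ge x\})\dif x .
\]
For $f\in\gambles_1$ this equals $\int_0^1\lpr_*(\{f\ge x\})\dif x$.

We use two standard facts about a monotone set function $\nu$ on all events with $\nu(\emptyset)=0$ and $\nu(\Omega)=1$. Its Choquet integral is semi-coherent and comonotone additive \cite[Prop.~5.1]{denneberg}. If $\nu$ is $2$-monotone, then its Choquet integral is coherent and $2$-monotone \cite[Sect.~5]{ctm}.

\begin{definition}
For a functional $\Lambda$ and a semi-coherent $\lpr$ on a lattice cone $\cone$, let
\begin{align*}
 \delta(\Lambda)&:=\sup\{\Lambda(f)+\Lambda(g)-\Lambda(f\vee g)-\Lambda(f\wedge g)\colon f,g\in\cone_1\},\\
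 \eta(\Lambda)&:=\sup\{\abs{\Lambda(f+g)-\Lambda(f)-\Lambda(g)}\colon f,g,f+g\in\cone_1,\ f,g\text{ comonotone}\},\\
 \rho(\lpr)&:=\sup\{\abs{\lpr(f)-C_\lpr(f)}\colon f\in\cone_1\}.
\end{align*}
\end{definition}
By translation and scaling, $\delta(\lpr)=0$ means that $\lpr$ is $2$-monotone, $\eta(\lpr)=0$ that it is comonotone additive, and $\rho(\lpr)=0$ that $\lpr=C_\lpr$ on $\cone$.

\subsection{The inner extension}
The next lemma applies in particular to every semi-coherent $\Lambda$, and then $\Lambda_*$ extends $\Lambda$. We shall also need it once for a functional that is not monotone.

\begin{lemma}\label{lem:inner}
Let $\Lambda$ be positively homogeneous on a lattice cone $\cone$, with $\Lambda(f+c)=\Lambda(f)+c$ and $\Lambda(f)\le\Lambda(f\vee0)$ for all $f\in\cone$ and $c\in\SetR$.
\begin{enumerate}[(i)]
\item $\Lambda_*$ is semi-coherent on $\gambles$, and $\delta(\Lambda_*)\le\delta(\Lambda)$.
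\item If $\Lambda$ is super-additive, then $\Lambda_*$ is coherent. If moreover $\cone$ is the set of increasing gambles on a finite partially ordered set, then $\eta(\Lambda_*)\le\eta(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $g\in\cone$ we have $\Lambda(g-\sup g)\le\Lambda(0)=0$. Hence $\inf f\le\Lambda_*(f)\le\sup f$, and semi-coherence is immediate. For $f\ge0$, the supremum defining $\Lambda_*(f)$ may be restricted to non-negative gambles. If $f,g\in\gambles_1$, and $f',g'\in\cone$ satisfy $0\le f'\le f$ and $0\le g'\le g$, then
\[
 \Lambda(f')+\Lambda(g')\le\Lambda(f'\vee g')+\Lambda(f'\wedge g')+\delta(\Lambda)
 \le\Lambda_*(f\vee g)+\Lambda_*(f\wedge g)+\delta(\Lambda).
\]
This proves (i). Super-additivity passes to $\Lambda_*$ because $\cone$ is closed under addition.

For the last claim, let $f,g\ge0$ be comonotone with $f+g\le1$. The points $(f(\omega),g(\omega))$ and $(0,0)$ form a finite chain in $\SetR^2$. Linear interpolation gives increasing $\phi,\psi\ge0$ on $[0,\max(f+g)]$ with $\phi(x)+\psi(x)=x$, $f=\phi\circ(f+g)$ and $g=\psi\circ(f+g)$. Any $h\in\cone$ with $0\le h\le f+g$ is then the sum of the comonotone elements $\phi\circ h\le f$ and $\psi\circ h\le g$ of $\cone_1$. Therefore $\Lambda(h)\le\Lambda_*(f)+\Lambda_*(g)+\eta(\Lambda)$, and so $0\le\Lambda_*(f+g)-\Lambda_*(f)-\Lambda_*(g)\le\eta(\Lambda)$.
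\end{proof}

In particular, for coherent $\lpr$ on a lattice cone, $\lpr_*$ is the smallest coherent extension to $\gambles$, that is, the natural extension.

\section{Representation results}\label{sec:representation}

\begin{theorem}\label{thm:main}
Let $\lpr$ be a semi-coherent lower prevision on a lattice cone $\cone$. Let $f\in\cone_1$ and $t\in[0,1]$.
\begin{enumerate}[(i)]
\item If $\delta(\lpr)\le t$ or $\eta(\lpr)\le t$, then $\lpr(f)-C_\lpr(f)\le t\log(2/t)$.
\item If $\eta(\lpr)\le t$, then $C_\lpr(f)-\lpr(f)\le t\log(2/t)$.
\item If $\delta(\lpr)\le2t$, then $C_\lpr(f)-\lpr(f)\le t\log(4/t)$.
\item If $\lpr$ is coherent, then $C_\lpr(f)\le\lpr(f)$, $\eta(\lpr)\le\rho(\lpr)$ and $\delta(\lpr)\le4\rho(\lpr)$.
\end{enumerate}
In particular, \eqref{eq:intro} holds for every coherent lower prevision on a lattice cone.
\end{theorem}

\begin{proof}
We write $\delta$, $\eta$, $\rho$ and $C$ without mention of $\lpr$. Let $G(x):=\lpr_*(\{f\ge x\})$, fix an integer $k\ge0$, and put $n:=2^k$. For $0\le a<b\le1$, the slice $f_{a,b}:=((f\wedge b)\vee a)-a$ belongs to $\cone$ and lies between $(b-a)I_{\{f\ge b\}}$ and $(b-a)I_{\{f\ge a\}}$. So both $\lpr(f_{a,b})$ and $\int_a^bG$ lie between $(b-a)G(b)$ and $(b-a)G(a)$, whence
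\begin{equation}\label{eq:slices}
 \Bigl|\sum_{j=1}^n\lpr\bigl(f_{(j-1)/n,\,j/n}\bigr)-C(f)\Bigr|\le\frac{G(0)-G(1)}n\le2^{-k}.
\end{equation}
If $a<c<b$, then $f_{a,b}$ is the sum of the comonotone gambles $f_{a,c}$ and $f_{c,b}$. Also $f_{a,b}\wedge(c-a)=f_{a,c}$ and $f_{a,b}\vee(c-a)=f_{c,b}+(c-a)$. Consequently
\begin{equation}\label{eq:cut}
 -(b-a)\eta\le\lpr(f_{a,b})-\lpr(f_{a,c})-\lpr(f_{c,b})\le(b-a)\min\{\delta,\eta\}.
\end{equation}
Start from $f=f_{0,1}$ and halve all slices $k$ times. In each round the lengths $b-a$ add up to $1$, so Eqs.~\eqref{eq:slices} and~\eqref{eq:cut} give
\[
 -k\eta-2^{-k}\le\lpr(f)-C(f)\le k\min\{\delta,\eta\}+2^{-k}.
\]
For $t=0$ let $k\to\infty$. For $t>0$ take $k=\log(1/t)-x$ with $0\le x<1$. As $2^x\le1+x$,
\begin{equation}\label{eq:optimise}
 kt+2^{-k}=t\bigl(\log(1/t)-x+2^x\bigr)\le t\log(2/t).
\end{equation}
This proves (i) and (ii).

For (iii), we interleave level sets. Let $A_j:=\{f\ge j/n\}$ for $1\le j\le n$. For $m=1,2,4,\dots,n$ and $1\le r\le m$, define
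\[
 s_{m,r}:=\frac mn\sum_{j\equiv r\ (\mathrm{mod}\ m)}I_{A_j}\in\gambles_1,\qquad
 M_m:=\frac1m\sum_{r=1}^m\lpr_*(s_{m,r}).
\]
Let $m<n$, $c:=m/n$, $g:=s_{2m,r}$ and $h:=s_{2m,r+m}$. Since the $A_j$ decrease, $g-h$ only takes the values $0$ and $2c$. Hence
\[
 g\wedge(h+c)=\tfrac12(g+h)=s_{m,r}\quad\text{and}\quad g\vee(h+c)=s_{m,r}+c ,
\]
an identity familiar from discrete midpoint convexity \cite{murota}. Both $g$ and $h+c$ take values in $[0,1+c]$, so Lemma~\ref{lem:inner} yields $\lpr_*(g)+\lpr_*(h)\le2\lpr_*(s_{m,r})+(1+c)\delta$. Averaging over $r$, we get $M_{2m}\le M_m+(1+m/n)\delta/2$. Since $s_{1,1}\le f$, it follows that
\[
 C(f)-2^{-k}\le M_n\le M_1+(k+1)\delta/2\le\lpr(f)+(k+1)t .
\]
Now use Eq.~\eqref{eq:optimise}, or let $k\to\infty$ if $t=0$.

Finally, let $\lpr$ be coherent. Then the middle term of Eq.~\eqref{eq:cut} is non-negative, and letting $k\to\infty$ gives $C\le\lpr\le C+\rho$ on $\cone_1$. As $C$ is comonotone additive and $\lpr$ is super-additive, this implies $\eta\le\rho$. For events $A$ and $B$, and $g,h\in\cone$ with $0\le g\le I_A$ and $0\le h\le I_B$,
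\[
 \lpr(g)+\lpr(h)\le\lpr(g+h)\le C(g+h)+2\rho\le C(I_A+I_B)+2\rho .
\]
Thus $\lpr_*(A)+\lpr_*(B)\le\lpr_*(A\cup B)+\lpr_*(A\cap B)+2\rho$. Integrating over level sets shows that $\delta(C)\le2\rho$, and $C\le\lpr\le C+\rho$ then gives $\delta\le4\rho$.
\end{proof}

The case $t=0$ recovers \cite[Thm.~18]{ctm}, and the monotone case of the theorem of Chateauneuf and Cornet \cite{cc}, for all lattice cones.

\begin{corollary}
A semi-coherent lower prevision $\lpr$ on a lattice cone is $2$-monotone if and only if it is coherent and comonotone additive. Its natural extension is then $C_\lpr$.
\end{corollary}
\begin{proof}
If $\delta(\lpr)=0$, then $\delta(\lpr_*)=0$, and parts (i) and (iii) of the theorem, applied to $\lpr_*$, give $\lpr_*=C_\lpr$. This is the Choquet integral of a $2$-monotone set function, so it is coherent and comonotone additive. The converse follows from \eqref{eq:intro}.
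\end{proof}

\section{Optimality of the representation error}\label{sec:sharp}

For a semi-coherent lower prevision with small $\delta$, Theorem~\ref{thm:main} allows an error of about $\delta\log(1/\delta)$ above the Choquet integral, and about half as much below it. Both errors occur. From now on we write $f[J]:=f(b)-f(a)$ for an interval $J=[a,b]$, and $f[i]:=f(i)-f(i-1)$. We shall use twice the elementary fact that
\begin{equation}\label{eq:between}
 (f\vee g)[i]\text{ and }(f\wedge g)[i]\text{ lie between }f[i]\text{ and }g[i],\text{ and add up to }f[i]+g[i].
\end{equation}

\begin{theorem}\label{thm:sharp}
Let $0<t\le1/2$, $N:=\lfloor1/(2t)\rfloor$, $\Omega:=\{0,\dots,N\}$ and $f_0(i):=i/N$.
\begin{enumerate}[(i)]
\item There is a coherent $\lpr$ on $\gambles$ with $\delta(\lpr)\le t$ and $\eta(\lpr)\le t$, such that $\lpr(f_0)-C_\lpr(f_0)\ge t\log(1/t)-4t$.
\item There is a semi-coherent $\alpr$ on $\gambles$ with $\delta(\alpr)\le2t$, such that $C_\alpr(f_0)-\alpr(f_0)\ge t\log(1/t)-5t$.
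\end{enumerate}
\end{theorem}

\begin{proof}
Note that $\log N\ge\log(1/t)-2$. Let $\cone$ be the cone of increasing gambles, let $A_j:=\{j,\dots,N\}$ for $1\le j\le N$, and define a truncated entropy on $\cone$ by
\[
 H(f):=\inf_{\ell\in\mathcal A}\sum_{i=1}^N(\ell_i\wedge N)f[i],\qquad
 \mathcal A:=\Bigl\{\ell\in[0,\infty)^N\colon\sum_{i=1}^N2^{-\ell_i}\le1\Bigr\}.
\]
It is positively homogeneous and super-additive. If $\ell,\ell'\in\mathcal A$ then $(\ell\wedge\ell')+1\in\mathcal A$, so
\begin{equation}\label{eq:H-additive}
 0\le H(f+g)-H(f)-H(g)\le\sum_i(f+g)[i].
\end{equation}
For $\ell\in\mathcal A$ we have $\sum_i2^{-(\ell_i\wedge N)}\le2$, so Jensen's inequality gives
\begin{equation}\label{eq:H-uniform}
 H(f_0)\ge\log N-1 .
\end{equation}

(i). We first show that $\delta(H)\le1$. Take $f,g\in\cone_1$ and $\ell,\ell'\in\mathcal A$. Let $(a_i,b_i)$ be the pair $(\ell_i,\ell'_i)$ in increasing order if $f[i]\ge g[i]$, and in decreasing order otherwise. By~\eqref{eq:between},
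\[
 (a_i\wedge N)f[i]+(b_i\wedge N)g[i]\le(\ell_i\wedge N)(f\vee g)[i]+(\ell'_i\wedge N)(f\wedge g)[i].
\]
Since $\sum_i2^{-a_i}+\sum_i2^{-b_i}\le2$, one of the vectors $a$, $b$ belongs to $\mathcal A$, and the other does so after adding $1$ to each coordinate. That addition increases the sum of the left-hand sides by at most $1$. Hence $H(f)+H(g)\le H(f\vee g)+H(f\wedge g)+1$.

Now put
\[
 \Lambda(f):=f(0)+t\sum_i(N-i)f[i]+tH(f).
\]
This is an infimum of linear functionals $f(0)+\sum_iw_if[i]$ with all $w_i\in[0,1]$. Each of them is non-negative on non-negative decreasing gambles, and $(f\vee0)-f$ is such a gamble. So $\Lambda(f)\le\Lambda(f\vee0)$. By Lemma~\ref{lem:inner} and Eq.~\eqref{eq:H-additive}, $\lpr:=\Lambda_*$ is coherent, with $\delta(\lpr)\le t$ and $\eta(\lpr)\le t$.

The cyclic shift $\ell$ of $(1,\dots,N)$ with $\ell_i=i-j+1$ for $i\ge j$ belongs to $\mathcal A$. It shows that $\Lambda(g)\le t(N-j+1)$ for all $g\in\cone$ with $0\le g\le I_{A_j}$, so $\lpr(A_j)\le t(N-j+1)$. By Eq.~\eqref{eq:H-uniform},
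\[
 \lpr(f_0)-C_\lpr(f_0)\ge\Lambda(f_0)-\frac1N\sum_{j=1}^N\lpr(A_j)\ge t(\log N-2).
\]

(ii). Define $H'$ like $H$, but use only those $\ell\in\mathcal A$ with $\abs{\ell_i-\ell_{i+1}}\le1$ for all $i<N$. Eqs.~\eqref{eq:H-additive} and~\eqref{eq:H-uniform} hold for $H'$, with the same proofs, and $\ell_i=2+\abs{i-j}$ shows that $H'(A_j)\le2$. The functional
\[
 \Lambda'(f):=f(0)+t\sum_i(2N-i)f[i]-tH'(f)
\]
is a supremum of functionals $f(0)+\sum_iw_if[i]$ with $1\ge w_1\ge\dots\ge w_N\ge0$. These are expectations, so $\Lambda'$ is semi-coherent on $\cone$. For $f,g\in\cone_1$, Eq.~\eqref{eq:H-additive} gives
\[
 H'(f\vee g)+H'(f\wedge g)\le H'(f+g)\le H'(f)+H'(g)+2 .
\]
So the extension $\alpr:=\Lambda'_*$ has $\delta(\alpr)\le2t$, and
\[
 C_\alpr(f_0)-\alpr(f_0)=t\Bigl(H'(f_0)-\frac1N\sum_{j=1}^NH'(A_j)\Bigr)\ge t(\log N-3).\qedhere
\]
\end{proof}

\section{$2$-Monotonicity versus comonotone additivity}\label{sec:versus}

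For coherent lower previsions, \eqref{eq:intro} shows that $\eta\le t$ implies $\delta\le4t\log(2/t)$, and that $\delta\le t$ implies $\eta\le t\log(2/t)$. The example in Theorem~\ref{thm:sharp}(i) does not test these bounds, because there $\delta$ and $\eta$ are both at most $t$. Nevertheless, both have the right order.

\begin{theorem}\label{thm:versus}
There is a constant $c>0$ such that for every sufficiently small $t>0$ there are coherent lower previsions $\lpr$ and $\alpr$, each defined on all gambles on a finite set, with
\[
 \eta(\lpr)\le t,\quad\delta(\lpr)\ge ct\log(1/t),\qquad
 \delta(\alpr)\le t,\quad\eta(\alpr)\ge ct\log(1/t).
\]
\end{theorem}

Let $K\ge3$ and $N:=2^K$. By a \emph{perturbation} we mean a functional $D$ on the increasing gambles on a partially ordered set with at most $3N$ elements, that is positively homogeneous, super-additive, unchanged by adding constants, and satisfies $\abs{D(f)-D(g)}\le c_0N^2\max\abs{f-g}$. Here $c_0$ is a sufficiently large absolute constant. We construct two perturbations as sums over $K$ scales. In each, one of the two defects accumulates over the scales, while the other stays bounded.

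\subsection{A nearly comonotone additive perturbation}

\begin{proposition}\label{prop:first}
There is a perturbation $D$ with $\eta(D)\le7$ and $\delta(D)\ge K/32$.
\end{proposition}

\begin{proof}
For $(\sigma,\zeta)\in[0,1]^2$ let $\tau:=\sigma(1-\sigma)$ and $e(\sigma,\zeta):=3\tau-\tau^2\zeta^2$. The second derivative $e''$ of $e$ in a direction $(\dot\sigma,\dot\zeta)$ satisfies
\[
 -e''=2\bigl(\tau\dot\zeta+2(1-2\sigma)\zeta\dot\sigma\bigr)^2+\bigl(6-(6-20\tau)\zeta^2\bigr)\dot\sigma^2 .
\]
Since $0\le\tau\le1/4$, it follows that
\begin{equation}\label{eq:hessian}
 0\le-e''\le\tau\dot\zeta^2+22\dot\sigma^2 .
\end{equation}

Let $\mathcal D$ be the set of the $N-1$ dyadic intervals $[j2^k,(j+1)2^k]\subseteq[0,N]$ with $1\le k\le K$. Denote the left and right halves of $J$ by $J_0$ and $J_1$. For each $J=[a,b]\in\mathcal D$, add to the chain $\{0,\dots,N\}$ two new elements $x_J$ and $y_J$, subject to $a<x_J<b$ and $a<y_J<b$, and take the partial order generated by these relations. For increasing $f$ with $f[J]>0$, put
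\[
 \sigma_J:=\frac{f[J_0]}{f[J]},\qquad
 \zeta_J:=\frac{f(x_J)+f(y_J)-2f(a)}{2f[J]},\qquad
 E_J(f):=f[J]\,e(\sigma_J,\zeta_J),
\]
and put $E_J(f):=0$ if $f[J]=0$. Being the homogenisation of a concave polynomial on $[0,1]^2$, $E_J$ is super-additive, and Lipschitz with an absolute constant. So $D:=\sum_{J\in\mathcal D}E_J$ is a perturbation.

Let $f(i)=g(i)=i/N$ on the chain, and let $f(x_J)=g(y_J)=a/N$ and $f(y_J)=g(x_J)=b/N$ for all $J=[a,b]$. For $f$, $g$, $f\vee g$ and $f\wedge g$ we have $\sigma_J=1/2$, while $\zeta_J$ equals $1/2$, $1/2$, $1$ and $0$ respectively. So $J$ contributes $(b-a)/(32N)$ to $D(f)+D(g)-D(f\vee g)-D(f\wedge g)$, and $\delta(D)\ge K/32$.

To bound $\eta(D)$, take comonotone increasing $f,g\ge0$ with $f+g\le1$. Order the elements by the value of $f+g$, breaking ties compatibly with the partial order. This gives a linear extension along which both $f$ and $g$ increase. Call two consecutive elements of it a \emph{step}. On gambles that increase along this extension, $D$ is a continuous function of the vector $r\ge0$ of their increments over the steps. We claim that for all strictly positive $r$ and all real vectors $\phi$,
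\begin{equation}\label{eq:claim}
 -\frac{\mathrm d^2}{\mathrm ds^2}D\bigl((r_i+s\phi_ir_i)_i\bigr)\Big|_{s=0}\le10V,\qquad\text{where }V:=\sum_i\phi_i^2r_i .
\end{equation}

The proof is a martingale square function estimate. Regard each $J\in\mathcal D$, and each unit interval $J=[j-1,j]$, as the set of steps between its endpoints. Let $r_J:=\sum_{i\in J}r_i$, let $\phi_J$ be the $r$-weighted mean of $\phi$ on $J$, and let
\[
 B_J:=\max_S\Bigl|\sum_{i\in S}(\phi_i-\phi_J)r_i\Bigr|,\qquad\beta_J:=B_J^2/r_J ,
\]
where $S$ runs over the initial segments of $J$. Final segments give the same maximum. For $J\in\mathcal D$, let $\tau_J:=\sigma_J(1-\sigma_J)$, $d_J:=\phi_{J_0}-\phi_{J_1}$ and $v_J:=r_J\tau_Jd_J^2$. On a unit interval $L$ we have $\beta_L\le\sum_{i\in L}(\phi_i-\phi_L)^2r_i$, so the decomposition of variance along the dyadic tree gives
\begin{equation}\label{eq:variance}
 \sum_{J\in\mathcal D}v_J+\sum_{L}\beta_L\le V .
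\end{equation}
For $J\in\mathcal D$, the maximum $B_J$ is attained on an initial segment of $J_0$ or on a final segment of $J_1$. Call the half in question $J'$. Then
\[
 B_J\le B_{J'}+r_{J'}\abs{\phi_{J'}-\phi_J}=B_{J'}+r_J\tau_J\abs{d_J}
 \quad\text{and}\quad r_{J'}\le(1-\tau_J)r_J .
\]
By the Cauchy--Schwarz inequality,
\[
 B_J^2\le\bigl(r_{J'}+\tfrac12r_J\tau_J\bigr)(\beta_{J'}+2v_J)\le r_J\bigl(1-\tfrac12\tau_J\bigr)(\beta_{J'}+2v_J),
\]
and hence $(1+\tau_J/2)\beta_J\le\beta_{J_0}+\beta_{J_1}+2v_J$. Sum over $\mathcal D$, cancel the terms $\beta_J$ that occur on both sides, and use Eq.~\eqref{eq:variance}. This gives $\sum_{J\in\mathcal D}\tau_J\beta_J\le4V$.

Along the line in Eq.~\eqref{eq:claim}, the first derivatives at $s=0$ satisfy $\dot\sigma_J=\tau_Jd_J$ and $\abs{\dot\zeta_J}\le B_J/r_J$. The second derivative of $E_J$ is $r_Je''$, taken in the direction $(\dot\sigma_J,\dot\zeta_J)$. By Eq.~\eqref{eq:hessian}, the left-hand side of Eq.~\eqref{eq:claim} is therefore at most $\sum_J(\tau_J\beta_J+22\tau_Jv_J)\le4V+\frac{11}2V$. This proves the claim.

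Along the same line, $-\sum_ir_i\ln r_i$ has second derivative $-V$. So $-10\sum_ir_i\ln r_i-D(r)$ is concave for $r>0$, and by continuity for $r\ge0$. Apply midpoint concavity to the increment vectors $p$ and $q$ of $f$ and $g$:
\[
 0\le D(f+g)-D(f)-D(g)\le10\sum_i\Bigl(p_i\ln\frac{2p_i}{p_i+q_i}+q_i\ln\frac{2q_i}{p_i+q_i}\Bigr)\le10\ln2<7.\qedhere
\]
\end{proof}

\subsection{A nearly $2$-monotone perturbation}
We use two tools from harmonic analysis. One is averaging over shifted dyadic grids, as in Garnett and Jones \cite{gj}. The other is the Hardy--Littlewood inequality \cite{hl}: for a sequence $\phi\ge0$ on $\SetZ$, the maximal function $M\phi(z):=\sup_{n\ge0}(2n+1)^{-1}\sum_{\abs{i-z}\le n}\phi_i$ satisfies $\sum_zM\phi(z)^2\le c_1\sum_i\phi_i^2$, with an absolute constant $c_1$.

\begin{proposition}\label{prop:second}
There is a perturbation $D$ with $\delta(D)\le c_2$ and $\eta(D)\ge(K-2)/8$, where $c_2$ is an absolute constant.
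\end{proposition}

\begin{proof}
We work on the chain $\{0,\dots,N\}$, and extend each gamble to $\SetZ$ so that it is constant to the left of $0$ and to the right of $N$. The \emph{step} $i$ is the interval $[i-1,i]$, and $\abs J$ is the number of steps of an interval $J$. Let $J$ run over \emph{all} integer intervals with $\abs J\in\{2,4,\dots,N\}$, and let $J_0$, $J_1$ be the halves of $J$. For increasing $f$, put
\begin{gather*}
 s_J(f):=\min\{f[J_0],f[J_1]\},\qquad
 F_J(f,s):=\sum_{\text{steps $i$ of $J$}}\min\{f[i],s/\abs J\},\\
 E_J(f):=F_J(f,s_J(f)),\qquad D(f):=\sum_JE_J(f)/\abs J .
\end{gather*}
Each $E_J$ is a sum of minima of linear functionals, and is therefore super-additive. At most $2NK$ terms of $D$ are not identically zero, and each has Lipschitz constant at most $2$. So $D$ is a perturbation.

Let $f(0)=g(0)=0$, and within $[0,N]$ let $f$ increase by $1/N$ on the odd steps only, and $g$ by $1/N$ on the even steps only. If $J\subseteq[0,N]$ and $\abs J\ge4$, then $E_J(f+g)=\abs J/(2N)$ and $E_J(f)=E_J(g)=\abs J/(8N)$. There are at least $N/2$ such $J$ of each of the lengths $4,8,\dots,N/2$. The other terms are super-additive, so $\eta(D)\ge(K-2)/8$.

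To bound $\delta(D)$, take any increasing $f$ and $g$ with values in $[0,1]$, and let $h:=f-g$. A \emph{run} is a maximal set of consecutive integers on which $h\ge0$ throughout, or $h<0$ throughout. We may assume that there is more than one run. For a run $R$, let $\#R\le\infty$ be its number of points, and let $a_R:=\max_R\abs h$. As $h$ changes sign at an end of $R$, the number $a_R$ is at most the sum of $(f+g)[i]$ over the steps that meet $R$. Hence
\begin{equation}\label{eq:runs}
 \sum_Ra_R\le4 .
\end{equation}

Call an interval \emph{mixed} if it meets more than one run. Only mixed $J$ contribute to $D(f)+D(g)-D(f\vee g)-D(f\wedge g)$. Let $s_J^*:=\max\{s_J(f),s_J(g)\}$. By~\eqref{eq:between} and the concavity of $x\mapsto\min\{x,s_J^*/\abs J\}$,
\[
 E_J(f)+E_J(g)\le F_J(f,s_J^*)+F_J(g,s_J^*)\le F_J(f\vee g,s_J^*)+F_J(f\wedge g,s_J^*).
\]
It therefore suffices to fix $w\in\{f\vee g,f\wedge g\}$, and to bound by an absolute constant the sum
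\begin{equation}\label{eq:target}
 \sum_{J\text{ mixed}}T_J/\abs J,\qquad\text{where }T_J:=\max\{0,F_J(w,s_J^*)-E_J(w)\}.
\end{equation}

For each mixed $J$, choose a half $I$ with $w[I]=s_J(w)$. Choose an endpoint of $I$ at which $\abs h$ is largest, and let $R$ be its run. Each of $f-w$ and $g-w$ has constant sign and modulus at most $\abs h$, so
\[
 s_J^*\le\max\{f[I],g[I]\}\le w[I]+a_R .
\]
Let $\theta_J$ be the fraction of the steps $i$ of $J$ with $w[i]>w[I]/\abs J$. Only these steps can contribute to $T_J$. Since also $F_J(w,s)\le\min\{s,w[J]\}$, we have
\begin{equation}\label{eq:three}
 T_J\le(f+g)[I],\qquad T_J\le w[J],\qquad T_J\le a_R\theta_J\le a_R .
\end{equation}

For $0\le m<N$, the \emph{grid} $\mathcal G_m$ consists of the intervals $[m+j2^k,m+(j+1)2^k]$ with $j\in\SetZ$ and $0\le k\le K$. An interval $J$ belongs to a fraction $1/\abs J$ of the grids. So the contribution of any class of intervals to Eq.~\eqref{eq:target} is the average over $m$ of the sum of the $T_J$ over the members of that class in $\mathcal G_m$. The following three classes cover all mixed $J$.

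\emph{Class 1: $I$ is not mixed.} Within one grid these halves $I$ are distinct, and maximal among the intervals that are not mixed. So they have no steps in common, and by Eq.~\eqref{eq:three} the class contributes at most $2$.

\emph{Class 2: $\#R<\abs I$.} At most $3\,\#R$ intervals $J$ of a given length have an endpoint or their midpoint in $R$. By Eqs.~\eqref{eq:runs} and~\eqref{eq:three}, the contribution to Eq.~\eqref{eq:target} is at most
\[
 \sum_{R\text{ finite}}a_R\sum_{k\colon2^k>2\#R}\frac{3\,\#R}{2^k}\le3\sum_Ra_R\le12 .
\]

\emph{Class 3: $I$ is mixed and $\#R\ge\abs I$.} Fix a grid. The half $I$ contains a \emph{boundary step} of $R$, that is, a step with exactly one endpoint in $R$. Choose one, and group the intervals $J$ according to the run and the chosen step. Each run has at most two groups.

Within a group, the halves form a chain $I^1\subsetneq I^2\subsetneq\dotsb$, and the corresponding intervals satisfy $J^j\subseteq I^{j+1}$. As $I^j$ is the half of $J^j$ with the smaller $w$-increment,
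\begin{equation}\label{eq:doubling}
 2w[I^j]\le w[J^j]\le w[I^{j+1}].
\end{equation}
Consider first the indices with $w[I^j]\le a_R$. The last of them has $T_{J^j}\le a_R$. The others have $T_{J^j}\le w[I^{j+1}]\le a_R$, and by Eq.~\eqref{eq:doubling} they contribute at most $2a_R$ together.

For the remaining indices, put $\phi_i:=\sqrt{w[i]}$, let $\phi_J$ be the mean of $\phi$ over the steps of $J$, and let $U_J:=\abs J\phi_J^2$. Markov's inequality gives $\theta_J\le\sqrt{U_J/w[I]}$, so
\[
 T_J\le a_R\sqrt{U_J/w[I]}\le U_J+\frac{a_R^2}{4w[I]} .
\]
Since now $w[I]>a_R$, Eq.~\eqref{eq:doubling} shows that the last terms add up to at most $a_R/2$ within the group. By Eq.~\eqref{eq:runs}, the sum of all $T_J$ in the class and the grid is thus at most $28+\sum_JU_J$.

It remains to bound $\sum_JU_J$. Number the points of $R$ as $1,2,\dots$, starting at the chosen boundary step, and let $Z_J$ be the set of points whose number lies in $(\abs I/2,\abs I]$. Because $\#R\ge\abs I$, the set $Z_J$ has at least $\abs J/4$ points. These sets are disjoint within a group, so each integer lies in at most two of them. If $z\in Z_J$, then $\abs{i-z}\le2\abs J$ for all steps $i$ of $J$, whence $\phi_J\le5M\phi(z)$. Therefore
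\[
 \sum_JU_J\le100\sum_J\sum_{z\in Z_J}M\phi(z)^2\le200c_1\sum_iw[i]\le200c_1 .
\]
So the sum in Eq.~\eqref{eq:target} is at most $42+200c_1$, and we may take $c_2:=84+400c_1$.
\end{proof}

\subsection{From perturbations to coherent lower previsions}

\begin{proof}[Proof of Theorem~\ref{thm:versus}]
Take $K:=\lfloor\frac14\log(1/t)\rfloor$ and $\epsilon:=t/c_2\le t/7$. Let $D$ be either of the two perturbations, on the partially ordered set $\Omega$, and put
\[
 \Lambda(f):=\frac1{\#\Omega}\sum_{\omega\in\Omega}f(\omega)+\epsilon D(f)
\]
for increasing $f$. If $f\le g$, then $\Lambda(g)-\Lambda(f)\ge\bigl(\frac1{3N}-\epsilon c_0N^2\bigr)\max(g-f)$. This is non-negative for small $t$, because $N^3\le t^{-3/4}$. So $\Lambda$ is semi-coherent and super-additive. By Lemma~\ref{lem:inner}, $\Lambda_*$ is a coherent extension of $\Lambda$ to $\gambles$, with $\delta(\Lambda_*)=\epsilon\delta(D)$ and $\eta(\Lambda_*)=\epsilon\eta(D)$. Proposition~\ref{prop:first} now gives $\lpr$, and Proposition~\ref{prop:second} gives $\alpr$.
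\end{proof}

The linear bounds in Theorem~\ref{thm:main}(iv) also have the right order. Indeed, take a coherent lower prevision on $\gambles$ that is not $2$-monotone, such as \cite[Counterexample~1]{ctm}. Its three defects are positive, and mixing it with a linear prevision multiplies them all by its weight in the mixture. Table~\ref{tab:summary} collects the results.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
 assumption & $\sup\delta$ & $\sup\eta$ & $\sup\rho$\\\hline
 $\delta\le t$ & -- & $\Theta(t\log(1/t))$ & $t\log(1/t)+O(t)$\\
 $\eta\le t$ & $\Theta(t\log(1/t))$ & -- & $t\log(1/t)+O(t)$\\
 $\rho\le t$ & $\Theta(t)$ & $\Theta(t)$ & --
\end{tabular}
\medskip
\caption{The six implications as $t\to0$. The suprema run over all coherent lower previsions on lattice cones. The entries are the same if we only allow the domain $\gambles$, with $\Omega$ finite.}
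\label{tab:summary}
\end{table}

\section{Approximation by $2$-monotone functionals}\label{sec:far}

When $\delta(\lpr)$ is small, $\lpr$ is close to the comonotone additive functional $C_\lpr$. We now show that it need not be close to any $2$-monotone functional, so Theorem~\ref{thm:main} cannot be strengthened in that direction. On events, the example and the argument with transversals are essentially those of Chierichetti \textit{et al.} \cite{cdk}. What we add is an extension that is coherent and has small defects on all gambles.

\begin{proposition}
Every coherent lower prevision on $\gambles$ is within $1/2$, uniformly on $\gambles_1$, of a $2$-monotone coherent one. For every $t>0$ there are a finite $\Omega$ and a coherent $\lpr$ on $\gambles$, with $\delta(\lpr)\le t$ and $\eta(\lpr)\le t$, such that every $2$-monotone functional on $\gambles$ differs from $\lpr$ by at least $1/2-t$ on some event.
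\end{proposition}

\begin{proof}
If $Q$ is a linear prevision that dominates $\lpr$, then $\inf f\le\lpr(f)\le Q(f)$. So $f\mapsto(Q(f)+\inf f)/2$ proves the first statement.

For the second, choose an integer $L\ge2$ with $\epsilon:=1/\log(1+L)\le t/2$, and let $\gamma(x):=\epsilon\log(1+Lx)$. Let $\Omega$ consist of $m$ disjoint blocks $\Omega_1,\dots,\Omega_m$ of $L$ points each. For every mixture $\mu$ of the uniform distributions on the blocks, the set function $A\mapsto1-\gamma(\mu(A^c))$ is $2$-monotone, because $\gamma$ is increasing and concave. Let $C_\mu$ be its Choquet integral. Then $\lpr:=\inf_\mu C_\mu$ is coherent.

Since $\gamma(x/2)\ge\gamma(x)-\epsilon$, we have $C_{(\mu+\mu')/2}\le\min\{C_\mu,C_{\mu'}\}+\epsilon$ on $\gambles_1$. Hence
\[
 \inf_\mu\bigl(C_\mu(f)+C_\mu(g)\bigr)\le\lpr(f)+\lpr(g)+2\epsilon\qquad\text{for all }f,g\in\gambles_1 .
\]
Applied to comonotone pairs, this gives $\eta(\lpr)\le t$. Applied to pairs $f\vee g$, $f\wedge g$, it gives $\delta(\lpr)\le t$.

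Let $\alpr$ be $2$-monotone and within $d$ of $\lpr$ on events. Then $\psi(A):=1-\alpr(A^c)$ is submodular, and within $d$ of $\gamma(\max_j\#(A\cap\Omega_j)/L)$. Let $\psi_j$ be the mean of $\psi(X)$ over the sets $X$ that consist of one point from each of the first $j$ blocks. For any such $X$ and $j<m$,
\[
 \sum_{\omega\in\Omega_{j+1}}\bigl(\psi(X\cup\{\omega\})-\psi(X)\bigr)\ge\psi(X\cup\Omega_{j+1})-\psi(X)\ge1-d-\psi(X).
\]
So $1-d-\psi_{j+1}\le(1-1/L)(1-d-\psi_j)$. As $\psi_0\ge-d$ and $\psi_m\le\epsilon+d$, we find that $2d\ge1-\epsilon-(1-1/L)^m$. It remains to take $m$ large.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The equivalence of $2$-monotonicity, comonotone additivity and Choquet representability survives small errors, uniformly over all spaces and all lattice cones, at the cost of one logarithmic factor. That factor is needed in four of the six implications.

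Some constants remain undetermined. For coherent lower previsions with $\min\{\delta,\eta\}\le t\le1/2$, the worst representation error lies between $t\log(1/t)-4t$ and $t\log(1/t)+t$, and we do not know its term of order $t$. For the two implications in Theorem~\ref{thm:versus} we have found the order, but not the best leading constants.

\end{document}
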